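\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bs}{\backslash}
\newcommand{\TRO}{\mathrm{TRO}}
\newcommand{\TRT}{\mathrm{TRT}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[The simple twisted relative trace formula]{A short proof of the simple twisted relative trace formula}
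\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Hahn's simple twisted relative trace formula directly from the existence of Siegel sets and the rapid decay of cusp forms.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the simple twisted relative trace formula of Hahn \cite{Ha}. The formula is a relative version of the simple trace formula of Deligne and Kazhdan \cite{BDKV}. Getz and Wambach \cite{GW} use it to study distinguished representations of unitary groups.

Fix a number field $F$ with ad\`ele ring $\A$, an extension $M/F$ of degree at most $2$, and a generator $\tau$ of $\mathrm{Gal}(M/F)$. Fix also a connected reductive $F$-group $G_0$ and an automorphism $\sigma$ of $G_0$ of order $2$. Then $\sigma$ and $\tau$ induce commuting $F$-automorphisms of
$$G:=\mathrm{Res}_{M/F}G_0.$$
Put $\theta:=\sigma\circ\tau$, denote the groups of fixed points by $G^\sigma$ and $G^\theta$, and put
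$$H:=G^\sigma\times G^\theta .$$
Let $\mu$ be a unitary character of $H(\A)$ that is trivial on $H(F)$.

\begin{definition}\label{supercusp}
For a finite place $v$, a function $f_v\in C_c^\infty(G(F_v))$ is called \emph{$F$-supercuspidal} if $\int_{N(F_v)}f_v(gng')\,dn=0$ whenever $g,g'\in G(F_v)$ and $N$ is the unipotent radical of a proper parabolic $F$-subgroup $P$ of $G$.
\end{definition}

One-sided translates give the same condition, because $P(F_v)G(F)$ is dense in $G(F_v)$. The other terms in the following statement are defined in \S\S\ref{prelim}, \ref{orbital} and \ref{spec}.

\begin{theorem}\label{main}
Let $f=\otimes_vf_v\in C_c^\infty(G(\A))$. Assume that for some places $v_1,v_2,v_3$, which may coincide,
\begin{enumerate}
\item the support of $f_{v_1}$ consists of relatively $\tau$-elliptic elements,
\item the support of $f_{v_2}$ consists of strongly relatively $\tau$-regular elements,
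\item $f_{v_3}$ is $F$-supercuspidal.
\end{enumerate}
Then
\begin{equation}\label{main-eqn}
\sum_{\{\gamma\}}c^\tau(\gamma)\,\TRO^\mu_\gamma(f)=\sum_\pi \TRT^\mu_{G^\sigma,G^\theta}(\pi(f^1)).
\end{equation}
Here $\{\gamma\}$ runs over the relevant classes in $G^\sigma(F)\bs G(F)/G^\theta(F)$ that are strongly relatively $\tau$-regular and relatively $\tau$-elliptic, and $\pi$ runs over the classes of irreducible representations of ${}^1G(\A)$ occurring in $L^2_0(G(F)\bs{}^1G(\A))$. The left side has finitely many nonzero terms. The right side, and all the integrals involved, converge absolutely.
\end{theorem}

\begin{rems}
(1) This is \cite[Theorem 1.2]{Ha} without the hypothesis that $G^\sigma$ is connected, which we do not need.

(2) The argument in \cite{Ha} tacitly takes $\mu$ to be trivial on the split central subgroup $A_G^\sigma\times A_G^\theta$. In that case our $f^1$ is the one defined there. For other $\mu$, the character has to be included in the definition of $f^1$; see \S\ref{orbital}.
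\end{rems}

The simplest earlier proof known to us is that of Getz and Hahn \cite{GH}, which applies to more general subgroups $H\le G\times G$. On the geometric side, both \cite{Ha} and \cite{GH} first prove that each orbital integral converges. They then show that finitely many classes contribute, using a categorical quotient, integral models, Lang's theorem and finiteness theorems in Galois cohomology. On the spectral side, both prove that $\sum_\pi|K_{\pi(f^1)}|$ decreases rapidly, by factoring the test function and reducing to positive kernels, and then appeal to \cite{AGR}. For this step \cite{Ha} uses Arthur's estimates and truncation, while \cite{GH} uses the Dixmier--Malliavin theorem three times together with the trace class property.

Our proof has none of these steps. On the geometric side we show that the elliptic kernel has compact support on the domain of integration, which gives all the finiteness statements at once. The reason is that, far out in a Siegel set, the product formula forces $\Ad(\gamma\gamma^{-\theta})\circ\tau$ to be block triangular, and ellipticity forbids this. On the spectral side we observe that the kernel is a smooth vector in the cuspidal spectrum of $G\times G$. Its isotypic expansion is orthogonal for every Sobolev norm, so it can be integrated term by term in any order. One counting lemma (Lemma \ref{count}) serves both sides and also replaces \cite{AGR}.

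Several of these ideas have precedents. Reduction theory is the classical way to control elliptic terms, as in \cite{BDKV} and, for twisted groups, \cite[Chapter 3]{LW}. The convergence of elliptic terms for particular symmetric pairs is treated in \cite[Appendix A]{XZ}. Extracting an invariant subspace from a gap between eigenvalues is the idea behind canonical filtrations of lattices \cite{Gr}. The use of the Fr\'echet topology on smooth cusp forms is also standard; see \cite{MS} and, for relative trace formulae, \cite[Appendix A]{BP}. What we add is the way these ideas are combined for arbitrary $G_0$, $\sigma$ and $\tau$, in particular the linear algebra in \S\ref{geom}.

\section{Preliminaries}\label{prelim}

\subsection{Algebraic groups}
For an automorphism $\epsilon$ we abbreviate $(g^{-1})^\epsilon$ to $g^{-\epsilon}$, and we use the same letter for the differential of $\epsilon$. Let $\fg$ be the Lie algebra of $G$, a vector space over $F$. A group is \emph{anisotropic} if it contains no nontrivial split torus. The fixed group of an involution of a reductive group is reductive, so $H(\A)$ is unimodular.

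\subsection{Harish-Chandra subgroups}
Embed $\RR_{>0}$ in $\A^\times$ diagonally at the infinite places. This defines a subgroup $A_T\cong\RR_{>0}^{\dim T}$ of $T(\A)$ for each split torus $T$.

Let $G'$ be a connected reductive $F$-group; we will take $G'=G$ or $G'=G\times G$. Put $A_{G'}:=A_T$, where $T$ is the maximal split torus in the center. Let ${}^1G'(\A)$ be the common kernel of the absolute values of the $F$-rational characters of $G'$. Then
\begin{equation}\label{product}
G'(\A)=A_{G'}\times{}^1G'(\A),
\end{equation}
and every $F$-automorphism preserves both factors. We write $[G']:=G'(F)\bs{}^1G'(\A)$.

\subsection{Siegel sets and cusp forms}\label{facts}
Choose a maximal split torus $S\le G'$ and put $A_0:=A_S\cap{}^1G'(\A)$. For $a\in A_0$, the eigenvalues of $\Ad(a)$ are positive real numbers. Let $|a|$ be the largest of them. Then $\log|a|$ is a norm on the real vector group $A_0$.

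For a compact open subgroup $J$ of the finite ad\`elic points of $G'$, let $\cV(G',J)$ be the space of $J$-fixed smooth vectors in the cuspidal space $L^2_0([G'])$. It consists of the smooth, right $J$-invariant, cuspidal functions $\phi$ such that $D\phi\in L^2([G'])$ for all $D$ in the archimedean enveloping algebra. The seminorms $\|D\phi\|_2$ make it a Fr\'echet space, on which point evaluations are continuous by Sobolev's lemma.

We use the following two classical theorems.
\begin{itemize}
\item[(R)] \emph{Reduction theory} (\cite{Go1}, \cite[I.2.1]{MW}). The quotient $[G']$ has finite volume, and ${}^1G'(\A)=G'(F)A_0\Omega_0$ for some compact $\Omega_0\subset{}^1G'(\A)$.
\item[(D)] \emph{Rapid decay} (\cite[Chapter I, \S4]{HC}, \cite[I.2.10--I.2.12]{MW}). For $\phi\in\cV(G',J)$, $r\ge0$ and compact $\Omega\subset{}^1G'(\A)$,
$$\nu_{r,\Omega}(\phi):=\sup_{a\in A_0,\ \omega\in\Omega}|a|^r\,|\phi(a\omega)|<\infty .$$
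\end{itemize}
These are usually stated on Siegel sets. A Siegel set lies in some $A_0\Omega$, and the Weyl group moves any $a$ into the positive chamber, so the formulations agree (compare \cite[\S3]{MS}). The references for (D) assume uniform moderate growth. Smooth vectors have this property, by Sobolev's lemma on a translate $aU$ of a fixed bounded open set $U$: the fibers of $aU\to[G']$ have size polynomial in $|a|$.

By the uniform boundedness principle, (D) implies that
\begin{equation}\label{cont}
\nu_{r,\Omega}\ \text{ is a continuous seminorm on }\cV(G',J).
\end{equation}

\subsection{Definitions and notation}
The group $H$ acts on $G$ on the right by
$$\gamma\cdot(x,y):=x^{-1}\gamma y .$$
Let $H_\gamma$ be the stabilizer of $\gamma$; it is called $G^{\sigma\theta}_\gamma$ in \cite{Ha}. Put $\delta(\gamma):=\gamma\gamma^{-\theta}$. Since $x^\theta=x^\tau$ for $x\in G^\sigma$,
\begin{equation}\label{equiv}
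\delta(\gamma\cdot(x,y))=x^{-1}\delta(\gamma)x^\tau .
\end{equation}
For $\delta\in G$, let $C^\tau_{G,\delta}$ be the fixed group of the automorphism $g\mapsto\delta g^\tau\delta^{-1}$.

\begin{definition}\label{ell}
Let $k/F$ be a field extension. An element $\delta\in G(k)$ is \emph{$\tau$-semisimple} if $\delta\delta^\tau$ is semisimple, and \emph{$\tau$-elliptic} if in addition $C^\tau_{G,\delta}/Z_{G_0}$ is anisotropic. We call $\gamma\in G(k)$ \emph{relatively $\tau$-elliptic} if $\delta(\gamma)$ is $\tau$-elliptic. We call it \emph{strongly relatively $\tau$-regular} if $\delta(\gamma)$ is $\tau$-semisimple and $G^\sigma\cap C^\tau_{G,\delta(\gamma)}$ is a torus.
\end{definition}

By \eqref{equiv}, both properties of $\gamma$ are invariant under $H(k)$. Let $\cE$ be the set of $\gamma\in G(F)$ that have both. For $x\in G^\sigma$, the element $\gamma^{-1}x\gamma$ is fixed by $\theta$ exactly when $\delta(\gamma)x^\tau\delta(\gamma)^{-1}=x$. Hence $H_\gamma\cong G^\sigma\cap C^\tau_{G,\delta(\gamma)}$, and $H_\gamma$ is a torus for $\gamma\in\cE$.

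Put ${}^2H(\A):=H(\A)\cap({}^1G(\A)\times{}^1G(\A))$, fix a Haar measure on this group, and let
$$X:=H(F)\bs{}^2H(\A).$$

\begin{lemma}\label{count}
Take $G'=G\times G$. For compact $\Omega\subset{}^1G'(\A)$, let $X(\Omega)$ be the image of $H(\A)\cap G'(F)\Omega$ in $X$. Then $X(\Omega)$ is compact. Moreover, there are $c,d>0$ such that $\vol X(a\Omega)\le c|a|^d$ for all $a\in A_0$.
\end{lemma}

\begin{proof}
The group $H$ is the fixed group of $\epsilon:=\sigma\times\theta$. If $\xi\omega\in H(\A)$ with $\xi\in G'(F)$ and $\omega\in\Omega$, then
$$\xi^{-\epsilon}\xi=\omega^\epsilon\omega^{-1}\in E(\Omega):=G'(F)\cap\Omega^\epsilon\Omega^{-1}.$$
The set $E(\Omega)$ is finite, and $\xi^{-\epsilon}\xi$ determines the coset $H(F)\xi$. So $X(\Omega)$ is the union of the images of at most $\#E(\Omega)$ compact sets $H(\A)\cap\xi\Omega$. Each of these lies in a left translate of $H(\A)\cap\Omega^{-1}\Omega$.

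Replacing $\Omega$ by $a\Omega$ does not change $\Omega^{-1}\Omega$, so it remains to bound the size of $E(a\Omega)=G'(F)\cap a^\epsilon\Omega^\epsilon\Omega^{-1}a^{-1}$. Embed $G'$ in some $\mathrm{GL}_n$. The matrices $a^\epsilon$ and $a^{-1}$ are the identity at the finite places. At the infinite places their entries are fixed linear combinations of characters of $S$ evaluated at $a$, so they are $O(|a|^r)$ for some $r$. Thus the elements of $E(a\Omega)$ have entries in a fixed fractional ideal, of archimedean size $O(|a|^{2r})$. Their number is therefore bounded by a polynomial in $|a|$.
\end{proof}

\section{Twisted relative orbital integrals}\label{orbital}

Let $A_G^\sigma$ and $A_G^\theta$ be the fixed points of $\sigma$ and $\theta$ in $A_G$. Put $A_{G,H}:=A_G^\sigma\times A_G^\theta$, and let $A\le A_{G,H}$ be the diagonal copy of $A_G^\sigma\cap A_G^\theta$. For $\gamma\in\cE$, put ${}^2H_\gamma(\A):=H_\gamma(\A)\cap{}^2H(\A)$. It follows from \eqref{product} that
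\begin{equation}\label{decomp}
H(\A)=A_{G,H}\times{}^2H(\A),\qquad H_\gamma(\A)=A\times{}^2H_\gamma(\A).
\end{equation}
We use any Haar measures compatible with these products, for instance those of \cite[\S4]{Ha}. Set
$$c^\tau(\gamma):=\vol\bigl(H_\gamma(F)\bs{}^2H_\gamma(\A)\bigr),\qquad \chi(x,y):=\mu(x,y^{-1}).$$

\begin{definition}
An element $\gamma\in\cE$ is \emph{relevant} if $\chi$ is trivial on $H_\gamma(\A)$. In that case, for $f\in C_c^\infty(G(\A))$,
$$\TRO^\mu_\gamma(f):=\int_{H_\gamma(\A)\bs H(\A)}\chi(h)f(\gamma\cdot h)\,dh .$$
\end{definition}

If $\chi$ is nontrivial on $A$, no element is relevant, and we put $f^1:=0$. Otherwise we put
\begin{equation}\label{f1}
f^1(g):=\int_{A\bs A_{G,H}}\chi(z)f(g\cdot z)\,dz,\qquad g\in{}^1G(\A).
\end{equation}
The map $(z_\sigma,z_\theta)\mapsto z_\sigma^{-1}z_\theta$ identifies $A\bs A_{G,H}$ with a closed subgroup of $A_G$, so $f^1\in C_c^\infty({}^1G(\A))$. We will prove in \S\ref{geom} that $\TRO^\mu_\gamma(f)$ converges absolutely. By \eqref{decomp} it then equals
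\begin{equation}\label{TRO1}
\int_{{}^2H_\gamma(\A)\bs{}^2H(\A)}\chi(h)f^1(\gamma\cdot h)\,dh .
\end{equation}

\begin{rem}
We have made two corrections to the conventions of \cite{Ha}. First, relevance is phrased there with $\mu$. It is the triviality of $\chi$ that makes the orbital integral well defined, and this is what the proof there uses.

Second, \cite{Ha} omits the factor $\chi(z)$ from \eqref{f1}. This is harmless when $\mu$ is trivial on $A_{G,H}$, but not in general. For example, let $M=F=\QQ$, let $\sigma$ exchange the factors of $G=\mathbb{G}_m^2$, and let $\mu(x,y)=|x|^{i}$. No class is relevant, so the left side of \eqref{main-eqn} is $0$. But $\mu$ is trivial on ${}^2H(\A)$, so with the unweighted $f^1$ the right side would be positive whenever $f\ge0$ and $f(1)>0$.
\end{rem}

\section{Geometric expansion for the elliptic kernel}\label{geom}

The elliptic kernel is the function on $X$ given by
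$$K^e_{f^1}(h):=\sum_{\gamma\in\cE}f^1(\gamma\cdot h).$$

\begin{theorem}\label{geometric}
For every $f\in C_c^\infty(G(\A))$,
$$\int_X\chi(h)K^e_{f^1}(h)\,dh=\sum_{\{\gamma\}}c^\tau(\gamma)\,\TRO^\mu_\gamma(f),$$
where the sum runs over the relevant $H(F)$-orbits in $\cE$. The volumes $c^\tau(\gamma)$ are finite, the integrals converge absolutely, and only finitely many terms are nonzero.
\end{theorem}

We will deduce this from the following compactness statement.

\begin{proposition}\label{compact}
Let $C\subset{}^1G(\A)$ be compact. There is a compact set $Y\subset{}^2H(\A)$ with the following property: if $h\in{}^2H(\A)$ and $\gamma\cdot h\in C$ for some relatively $\tau$-elliptic $\gamma\in G(F)$, then $h\in H(F)Y$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{geometric}]
Put $f^+(g):=\int_{A\bs A_{G,H}}|f(g\cdot z)|\,dz$. This is a continuous function on ${}^1G(\A)$ with compact support $C$, and $|f^1|\le f^+$. Let $Y$ be as in Proposition \ref{compact}. The continuous function $\sum_{\gamma\in\cE}f^+(\gamma\cdot h)$ on $X$ vanishes outside the image of $Y$. Every orbit contributing to it meets the finite set $G(F)\cap(C\cdot Y^{-1})$. Unfolding by Tonelli's theorem and \eqref{decomp}, we obtain
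$$\sum_{\gamma\in\cE/H(F)}c^\tau(\gamma)\int_{H_\gamma(\A)\bs H(\A)}|f(\gamma\cdot h)|\,dh=\int_X\sum_{\gamma\in\cE}f^+(\gamma\cdot h)\,dh<\infty .$$
Since $c^\tau(\gamma)>0$, each orbital integral converges absolutely. Taking any $f$ with $f(\gamma)\ne0$ shows that $c^\tau(\gamma)<\infty$.

If $\chi$ is nontrivial on $A$, both sides of the asserted identity vanish. Otherwise we may now unfold $\int_X\chi K^e_{f^1}$ in the same way. The orbit of $\gamma$ contributes
$$\int_{{}^2H_\gamma(\A)\bs{}^2H(\A)}\Bigl(\int_{H_\gamma(F)\bs{}^2H_\gamma(\A)}\chi(th)\,dt\Bigr)f^1(\gamma\cdot h)\,dh .$$
The inner integral is $c^\tau(\gamma)\chi(h)$ if $\gamma$ is relevant and $0$ if not. We conclude by \eqref{TRO1}.
\end{proof}

Ellipticity enters the proof of Proposition \ref{compact} through one algebraic lemma.

\begin{lemma}\label{det}
Let $\delta\in G(F)$ be $\tau$-elliptic, and let $W\subset\fg$ be an $F$-subspace stable under $s:=\Ad(\delta)\circ\tau$. Let $P$ be the identity component of the stabilizer of $W$ in $G$. Then the character $\lambda(p):=\det(\Ad(p)|_W)$ of $P$ is trivial.
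\end{lemma}

\begin{proof}
Write $s$ also for the automorphism $g\mapsto\delta g^\tau\delta^{-1}$ of $G$, and put $\fp:=\mathrm{Lie}\,P$. Since $\Ad(s(g))=s\Ad(g)s^{-1}$, the automorphism $s$ preserves $P$ and $\lambda$. Hence $d\lambda$ vanishes on $(s-1)\fp$. The operator $s^2=\Ad(\delta\delta^\tau)$ is semisimple, so $s$ is semisimple and $\fp=\fp^s\oplus(s-1)\fp$. Since we are in characteristic zero, it suffices to show that $\lambda$ is trivial on $Q:=(P\cap C^\tau_{G,\delta})^\circ$, whose Lie algebra is $\fp^s$.

Let $T$ be a maximal torus of $Q$ defined over $F$. It is generated by its split part and its anisotropic part. The split part is central in $G$ by ellipticity, so $\lambda$ is trivial on it. The character $\lambda$ is defined over $F$, so it is trivial on the anisotropic part as well. Finally, $\lambda(T)$ is a maximal torus of the torus $\lambda(Q)$, so $\lambda(Q)=\lambda(T)=1$. (For these facts on tori see \cite[8.15, 11.14, 18.2]{Bo}.)
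\end{proof}

\begin{proof}[Proof of Proposition \ref{compact}]
Let $h=(x,y)$ and $g:=x^{-1}\gamma y\in C$. Using (R) for $G$, write $x=\xi a\omega$ with $\xi\in G(F)$, $a\in A_0$ and $\omega\in\Omega_0$. It is enough to bound $|a|$ in terms of $C$. Indeed, we then have $x\in G(F)\Omega$ for a fixed compact set $\Omega$, and $y=\gamma^{-1}xg\in G(F)\Omega C$. So the image of $h$ lies in $X(\Omega\times\Omega C)$, which is compact by Lemma \ref{count}.

The element $\delta:=\xi^{-1}\delta(\gamma)\xi^\tau$ is $\tau$-elliptic. Put $s:=\Ad(\delta)\circ\tau$, an $F$-linear automorphism of $\fg$. By \eqref{equiv},
$$\Ad(a)^{-1}s\Ad(a)=\Ad(a^{-1}\delta a^\tau)\circ\tau=\Ad(\omega\,gg^{-\theta}\omega^{-\tau})\circ\tau ,$$
and the right side lies in a fixed compact subset of $\mathrm{End}_\A(\fg\otimes_F\A)$.

Fix an $F$-basis $e_1,\dots,e_m$ of $\fg$ consisting of weight vectors for $S$. Write $\Ad(a)e_i=t_ie_i$ and $se_j=\sum_is_{ij}e_i$, with $t_i\in\RR_{>0}$ and $s_{ij}\in F$. The ad\`eles $t_i^{-1}t_js_{ij}$ then lie in a fixed compact subset of $\A$. If $s_{ij}\ne0$, this ad\`ele is an id\`ele, of norm $(t_j/t_i)^{[F:\QQ]}$ by the product formula. The id\`ele norm is bounded on compact subsets of $\A$. So there is a constant $B\ge1$, depending only on $C$, such that
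\begin{equation}\label{gap}
s_{ij}=0\quad\text{whenever}\quad t_j>Bt_i .
\end{equation}

We claim that $|a|\le B^m$. Renumber the basis so that $|a|=t_1\ge\dots\ge t_m$. Since $G$ is reductive, $t_1\cdots t_m=1$, and so $t_m\le1$. If $t_1>B^m$, there is therefore an index $k<m$ with $t_k>Bt_{k+1}$. By \eqref{gap}, the span $W$ of $e_1,\dots,e_k$ is stable under $s$. It is also stable under the connected group $S$, so Lemma \ref{det} gives
$$t_1\cdots t_k=\det(\Ad(a)|_W)=1 .$$
This is impossible: the geometric mean of $t_1,\dots,t_k$ is strictly larger than that of $t_1,\dots,t_m$, which is $1$.
\end{proof}

\section{Spectral expansion}\label{spec}

Recall that $L^2_0([G])$ is the Hilbert direct sum of countably many isotypic subspaces $V_\pi$ \cite{Go2}. Let $p_\pi$ be the orthogonal projection onto $V_\pi$. For $\psi\in C_c^\infty({}^1G(\A))$, the operator $R(\psi)$ of the right regular representation has kernel
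$$K_\psi(x,y):=\sum_{\gamma\in G(F)}\psi(x^{-1}\gamma y).$$
Choose $J$ so that $f^1$ is left and right $J$-invariant, and put
$$\cV:=\cV(G\times G,J\times J)\subset L^2_0([G\times G])=L^2_0([G])\mathbin{\widehat\otimes}L^2_0([G]).$$

\begin{lemma}\label{period}
The integral $\cP(\Phi):=\int_X\chi(h)\Phi(h)\,dh$ converges absolutely for $\Phi\in\cV$, and defines a continuous linear form on $\cV$.
\end{lemma}

\begin{proof}
Take $G'=G\times G$ and choose a lattice $\Lambda$ in $A_0$. By (R) there is a compact set $\Omega$ with ${}^1G'(\A)=G'(F)\Lambda\Omega$. The sets $X(a\Omega)$ with $a\in\Lambda$ then cover $X$, and Lemma \ref{count} gives
$$\int_X|\Phi|\le\sum_{a\in\Lambda}\vol X(a\Omega)\,\sup_{a\Omega}|\Phi|\le c\,\nu_{d+1,\Omega}(\Phi)\sum_{a\in\Lambda}|a|^{-1}.$$
The last sum converges because $\log|a|$ is a norm. Now apply \eqref{cont}.
\end{proof}

Suppose that $K_{f^1}\in\cV$; Lemma \ref{smooth} below shows that this holds in Theorem \ref{main}. The projection $p_\pi\otimes1$ commutes with ${}^1G(\A)\times{}^1G(\A)$. It therefore preserves $\cV$ and commutes with the enveloping algebra. Put
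$$K_{\pi(f^1)}:=(p_\pi\otimes1)K_{f^1}\in\cV .$$
This is the kernel of $p_\pi R(f^1)=R(f^1)p_\pi$. In other words, it is the smooth function representing the $L^2$-sum $\sum_\phi R(f^1)\phi(x)\overline{\phi(y)}$, where $\phi$ runs over an orthonormal basis of $V_\pi$. As in \cite[\S5]{Ha}, the twisted relative trace is
$$\TRT^\mu_{G^\sigma,G^\theta}(\pi(f^1)):=\cP(K_{\pi(f^1)}).$$

\begin{proposition}\label{spectral}
If $K_{f^1}\in\cV$, then
$$\int_X\chi(h)K_{f^1}(h)\,dh=\sum_\pi\TRT^\mu_{G^\sigma,G^\theta}(\pi(f^1)),$$
and the sum converges absolutely.
\end{proposition}

\begin{proof}
Let $\pi_1,\pi_2,\dots$ be any enumeration of the $\pi$. For every $D$ in the enveloping algebra, Parseval's identity gives
$$\Bigl\|D\Bigl(K_{f^1}-\sum_{i\le n}K_{\pi_i(f^1)}\Bigr)\Bigr\|_2^2=\sum_{i>n}\bigl\|(p_{\pi_i}\otimes1)DK_{f^1}\bigr\|_2^2\longrightarrow0\qquad(n\to\infty).$$
Thus $\sum_iK_{\pi_i(f^1)}$ converges to $K_{f^1}$ in $\cV$. By Lemma \ref{period}, $\sum_i\cP(K_{\pi_i(f^1)})$ converges to $\cP(K_{f^1})$. A series of complex numbers that converges in every order converges absolutely.
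\end{proof}

\begin{lemma}\label{smooth}
If $f=\otimes_vf_v$ and some $f_v$ is $F$-supercuspidal, then $K_{f^1}\in\cV$.
\end{lemma}

\begin{proof}
By Definition \ref{supercusp} and Fubini's theorem, $\psi=f^1$ satisfies
\begin{equation}\label{cusp}
\int_{N(\A)}\psi(gng')\,dn=0\qquad(g,g'\in{}^1G(\A))
\end{equation}
for the unipotent radical $N$ of every proper parabolic $F$-subgroup. Left and right derivatives of $f^1$ also satisfy \eqref{cusp}, and every $DK_{f^1}$ is the kernel of such a derivative. So it suffices to prove that $K_\psi\in L^2_0([G\times G])$ for each $J$-bi-invariant $\psi\in C_c^\infty({}^1G(\A))$ satisfying \eqref{cusp}.

The function $K_\psi$ is cuspidal in $y$, because
$$\int_{N(F)\bs N(\A)}K_\psi(x,ny)\,dn=\sum_{\gamma\in G(F)/N(F)}\int_{N(\A)}\psi(x^{-1}\gamma ny)\,dn=0 .$$
It is cuspidal in $x$ for the same reason.

Square integrability follows by the usual argument. The operator $R(\psi)$ maps $L^2_0([G])$ continuously to $\cV(G,J)$, since each $DR(\psi)$ equals $R(\psi')$ for a derivative $\psi'$ of $\psi$. By (R) and \eqref{cont} with $r=0$, there is a constant $c$ such that $\sup|R(\psi)\phi|\le c\|\phi\|_2$ for all $\phi\in L^2_0([G])$. For fixed $x$, apply this to the compactly supported cuspidal function $\phi=\overline{K_\psi(x,\cdot)}$. We get
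$$\|\phi\|_2^2=R(\psi)\phi(x)\le c\|\phi\|_2 .$$
Hence $\int_{[G]}|K_\psi(x,y)|^2\,dy\le c^2$ for all $x$, and $[G]$ has finite volume.
\end{proof}

We can now put the two expansions together.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f^1(\gamma\cdot h)\neq0$ for some $\gamma\in G(F)$ and $h\in{}^2H(\A)$. By \eqref{f1}, the $H(\A)$-orbit of $\gamma$ meets the support of $f$. Hence $\gamma$ is relatively $\tau$-elliptic over $F_{v_1}$ and strongly relatively $\tau$-regular over $F_{v_2}$. Being semisimple and being a torus are unaffected by field extension, and an $F$-group that is anisotropic over $F_{v_1}$ is anisotropic over $F$. So $\gamma\in\cE$.

It follows that $K_{f^1}=K^e_{f^1}$ on $X$. The integral of $\chi K_{f^1}$ over $X$ is the left side of \eqref{main-eqn} by Theorem \ref{geometric}. It is the right side by Lemma \ref{smooth} and Proposition \ref{spectral}.
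\end{proof}

\end{document}
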